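\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}

\title[Second order differential uniformity: an elementary proof]
{Second order differential uniformity of generic polynomials:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aubry and Herbaut showed that, for a fixed $m\geqslant 7$ congruent to
$0,1,2$ or $7$ modulo $8$, almost all polynomials of degree $m$ over a
large field $\F_{2^n}$ have the same second order differential
uniformity, namely $4\lfloor (m-3)/4\rfloor$. We give a short proof
which needs only unique factorization of polynomials and orthogonality
of the characters of a finite abelian group. It also covers the degrees
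congruent to $3$ or $4$ modulo $8$.
\end{abstract}

\maketitle

\noindent
{\bf Keywords}: Differential uniformity, higher order derivatives,
character sums.

\medskip
\noindent
{\bf Mathematics Subject Classification}: 11T06, 11T71, 94A60.

\section{Introduction}

Let $q=2^n$ and $f\in\F_q[x]$. The differential uniformity of $f$, due
to Nyberg \cite{Nyberg}, is the largest number of solutions in $\F_q$ of
an equation $f(x)+f(x+\alpha)=\beta$ with $\alpha\neq0$. Voloch
\cite{Voloch} showed that, in a fixed degree $m>4$ congruent to $0$ or
$3$ modulo $4$, it is as large as possible for almost all $f$ when $n$
is large.

Motivated by the higher order derivatives of Lai \cite{Lai}, Aubry and
Herbaut \cite{AH} considered
$$D^2_{\alpha,\alpha'}f(x)
=f(x)+f(x+\alpha)+f(x+\alpha')+f(x+\alpha+\alpha')$$
and the second order differential uniformity
$$\delta^2(f)=
\max_{\substack{\alpha,\alpha'\in\F_q^{*},\ \alpha\neq\alpha'\\
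\beta\in\F_q}}
\sharp\{x\in\F_q\mid D^2_{\alpha,\alpha'}f(x)=\beta\}.$$
Their main result \cite[Theorem 7.1]{AH} says that if $m\geqslant7$ is
congruent to $0$, $1$, $2$ or $7$ modulo $8$, then the proportion of
polynomials of degree $m$ for which $\delta^2(f)$ equals $m-4$, $m-5$,
$m-6$ or $m-3$ respectively tends to $1$ with $n$. Their proof, modelled
on Voloch's, determines monodromy groups through Morse polynomials and a
tower of Artin--Schreier extensions, finds directions for which the
splitting field is regular, and applies the Chebotarev density theorem.
The later papers \cite{AHV,AHI} on the first order problem also rely on
monodromy and on the Chebotarev theorem.

\bigskip

Our aim is to prove this density theorem (Theorem \ref{main}) with no
algebraic geometry, no Galois theory and no form of the Weil bounds. The
degrees $m\equiv3,4\pmod 8$ are obtained at the same time. The argument
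is an average over $f$, so unlike that of \cite{AH} it gives no
criterion for an individual polynomial. It runs as follows.

\medskip

- In Section \ref{associated}, we write $D^2_{\alpha,\alpha'}f$ as a
polynomial in $x(x+\alpha)(x+\alpha')(x+\alpha+\alpha')$, whose
coefficients depend on those of $f$ in a triangular way (Proposition
\ref{expansion}).

\medskip

- In Section \ref{dilations}, we encode these coefficients by an element
$\gamma(f)$ of a finite abelian group. It is enough that, for one
dilation $f(\lambda x)$ of $f$, this element be a product of suitable
linear factors (Lemma \ref{criterion}). Triangularity shows that the
quotient of the elements attached to two dilations is uniformly
distributed, unless their ratio has small order (Proposition
\ref{uniform}).

\medskip

- In Section \ref{products}, we show that a large family of random
elements with this property almost always contains such a product
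(Proposition \ref{hitting}).

\medskip

- Section \ref{final} deduces the theorem.

\bigskip

The factorization of Section \ref{associated} is that of
\cite[Proposition 2.2]{AH}, with another proof, and the idea of trying
many directions $(\alpha,\alpha')$ is also found in \cite[Section 6]{AH}.
The tools of Section \ref{products} are classical. The group is that of
Hayes \cite{Hayes}; see Gao \cite{Gao} for its use, together with the
Weil bounds, in counting zeros of polynomials with prescribed leading
coefficients. Combining a moment of character sums with dilations goes
back to Mordell \cite{Mordell}, and our moment bound rests on the same
observation as the construction of Bose and Chowla \cite{BC}. Treating
large and small Fourier coefficients separately is a standard device,
used in Bogolyubov's argument (see \cite[Chapter 4]{TV}).

\bigskip

In all that follows $q=2^n\geqslant4$, and $m\geqslant7$ is a fixed
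integer with $m\not\equiv5,6\pmod 8$. We put
$d=\lfloor(m-3)/4\rfloor\geqslant1$, so that $4d+3\leqslant m\leqslant
4d+6$ and $4d$ has the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$m \bmod 8$ & $0$ & $1$ & $2$ & $7$ & $3$ & $4$\\
\hline
$4d$ & $m-4$ & $m-5$ & $m-6$ & $m-3$ & $m-3$ & $m-4$\\
\hline
\end{tabular}
\end{center}
We write $a_i$ for the coefficient of $x^i$ in $f$, and $\cP$ for the
set of $f\in\F_q[x]$ of degree $m$ with $a_{4d+3}\neq0$.

\section{The associated polynomial}\label{associated}

Given distinct $\alpha,\alpha'\in\F_q^*$, set
$$T(x)=x(x+\alpha)(x+\alpha')(x+\alpha+\alpha')=x^4+sx^2+cx,$$
where $s=\alpha^2+\alpha\alpha'+\alpha'^2$ and
$c=\alpha\alpha'(\alpha+\alpha')\neq0$. The polynomial $T$ is additive,
with kernel $\{0,\alpha,\alpha',\alpha+\alpha'\}$.

\begin{proposition}\label{expansion}
For every $f\in\F_q[x]$ of degree $m$ we have
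$$D^2_{\alpha,\alpha'}f(x)=c\,g(T(x)),\qquad
g(x)=b_0x^d+b_1x^{d-1}+\cdots+b_d,$$
where $b_0=a_{4d+3}$ and each $b_j$ is the sum of $a_{4(d-j)+3}$ and of
a fixed linear form in the $a_i$ with $i>4(d-j)+3$.
\end{proposition}

\begin{proof}
For $0\leqslant r\leqslant3$ and $j\geqslant0$, the polynomial $x^rT^j$
is monic of degree $4j+r$. We can therefore write
$$f=\sum_{4j+r\leqslant m}a'_{4j+r}\,x^rT^j,$$
and $a'_i$ is the sum of $a_i$ and of a linear form in
$a_{i+1},\ldots,a_m$. Since $T$ is invariant under translation by
$\alpha$ and $\alpha'$, we have
$D^2_{\alpha,\alpha'}(x^rT^j)=T^jD^2_{\alpha,\alpha'}(x^r)$. Now
$D^2_{\alpha,\alpha'}$ sends $1,x,x^2$ to $0$ and $x^3$ to $c$. This
gives the formula, with $b_j=a'_{4(d-j)+3}$.

To see that $b_0=a_{4d+3}$, we check that the basis elements $x^rT^{d+1}$
with $r\leqslant m-4d-4$ have no term in $x^{4d+3}$. If $d$ is odd, then
$T^{d+1}$ is a power of $T^2=x^8+s^2x^4+c^2x^2$, so its non-leading
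terms have degree at most $4d$, while $r\leqslant2$. If $d$ is even, then
$m\leqslant4d+4$ because $m\not\equiv5,6\pmod8$. Thus $r=0$, and the
non-leading terms of $T^{d+1}$ have degree at most $4d+2$.
\end{proof}

\section{Leading coefficients and dilations}\label{dilations}

In this section and the next one we assume $d\geqslant2$. We fix one
pair $(\alpha,\alpha')$ and put $H=T(\F_q)$. This set has $q/4$
elements, each with four preimages in $\F_q$. Let
$$G=\{1+y_1z+\cdots+y_{d-1}z^{d-1}\mid y_j\in\F_q\}
\subset\bigl(\F_q[z]/(z^d)\bigr)^*,$$
a multiplicative group of order $q^{d-1}$. For
$u=(u_1,\ldots,u_d)\in H^d$ and $f\in\cP$, define the elements
$$\pi(u)=\prod_{i=1}^d(1+u_iz)\quad\text{and}\quad
\gamma(f)=1+\frac{b_1}{b_0}z+\cdots+\frac{b_{d-1}}{b_0}z^{d-1}$$
of $G$. Let $\Sigma$ be the set of the $\pi(u)$ for which
$u_1,\ldots,u_d$ are distinct. Finally, for $\lambda\in\F_q^*$ put
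$f_\lambda(x)=f(\lambda x)$, which is again in $\cP$.

\begin{lemma}\label{criterion}
Let $f\in\cP$. If $\gamma(f_\lambda)\in\Sigma$ for some
$\lambda\in\F_q^*$, then $\delta^2(f)\geqslant4d$.
\end{lemma}

\begin{proof}
The identity $D^2_{\alpha,\alpha'}f_\lambda(x)
=(D^2_{\lambda\alpha,\lambda\alpha'}f)(\lambda x)$, valid for all pairs
of directions, shows that $\delta^2(f_\lambda)=\delta^2(f)$. So we may
take $\lambda=1$. The equality $\gamma(f)=\pi(u)$ says that $g(x)$ and
$b_0\prod_i(x+u_i)$ differ by a constant. Hence $g$ is constant on
$\{u_1,\ldots,u_d\}$, and $D^2_{\alpha,\alpha'}f$ is constant on the
$4d$ preimages of these elements under $T$.
\end{proof}

\begin{proposition}\label{uniform}
Let $f$ be chosen uniformly in $\cP$ and let $\lambda,\mu\in\F_q^*$.
Then $\gamma(f_\lambda)$ is uniformly distributed in $G$. If
$\lambda^j\neq\mu^j$ for $1\leqslant j\leqslant d-1$, then so is
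$\gamma(f_\lambda)/\gamma(f_\mu)$.
\end{proposition}

\begin{proof}
Fix all the coefficients of $f$ except the $a_{4(d-j)+3}$ with
$1\leqslant j\leqslant d-1$, and put $t_j=a_{4(d-j)+3}/a_{4d+3}$. Then
$(t_1,\ldots,t_{d-1})$ is uniform in $\F_q^{d-1}$. The coefficients of
$f_\lambda$ are the $\lambda^ia_i$, so by Proposition \ref{expansion}
the coefficient of $z^j$ in $\gamma(f_\lambda)$ is
$$\lambda^{-4j}t_j+(\text{a function of }t_1,\ldots,t_{j-1}).$$
The coefficient of $z^j$ in a quotient $y/y'$ of elements of $G$ is
$y_j-y'_j$ plus a function of the $y_i,y'_i$ with $i<j$. For
$\gamma(f_\lambda)/\gamma(f_\mu)$ it is therefore
$$(\lambda^{-j}-\mu^{-j})^4\,t_j
+(\text{a function of }t_1,\ldots,t_{j-1}).$$
In both cases we have a triangular map $\F_q^{d-1}\to G$ with non-zero
diagonal coefficients, that is, a bijection.
\end{proof}

\section{Products of linear factors}\label{products}

For a character $\chi$ of $G$, put
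$$S(\chi)=\frac1{\sharp H}\sum_{v\in H}\overline{\chi(1+vz)}.$$
We need no bound on any individual $S(\chi)$, only the following moment.

\begin{lemma}\label{moment}
We have $\sum_\chi|S(\chi)|^{2d-2}\leqslant C$, where $C=4^{d-1}(d-1)!$.
\end{lemma}

\begin{proof}
By orthogonality, the sum is $q^{d-1}(q/4)^{-(2d-2)}$ times the number
of pairs $v,w\in H^{d-1}$ such that
$$\prod_{i=1}^{d-1}(1+v_iz)\equiv\prod_{i=1}^{d-1}(1+w_iz)\pmod{z^d}.$$
Both sides have degree less than $d$, so they are equal in $\F_q[z]$.
By unique factorization $w$ is a rearrangement of $v$, and there are at
most $(d-1)!\,(q/4)^{d-1}$ such pairs.
\end{proof}

\begin{proposition}\label{hitting}
Let $Y_1,\ldots,Y_k$ be random elements of $G$. Suppose that each $Y_i$,
and each $Y_i/Y_j$ with $i\neq j$, is uniformly distributed. Then the
probability that no $Y_i$ lies in $\Sigma$ is at most
$$2C\,k^{-1/(2d-2)}+2d^2/q.$$
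\end{proposition}

\begin{proof}
For $\phi:G\to\mathbb{C}$, let $M\phi$ be the random variable
$\frac1k\sum_i\phi(Y_i)$, and write $\|X\|=(\E|X|^2)^{1/2}$. The two
hypotheses give respectively
\begin{equation}\label{two}
\|M\phi\|^2\leqslant\frac1{\sharp G}\sum_{y\in G}|\phi(y)|^2
\qquad\text{and}\qquad
\|M\chi\|^2=\frac1k\quad\text{for }\chi\neq1.
\end{equation}
Indeed, the first relation follows from the triangle inequality, and the
second from $\E\,\chi(Y_i/Y_j)=0$ for $i\neq j$.

We count the representations of $y\in G$ as a product by
$$R(y)=\frac{\sharp G}{(\sharp H)^d}\,\sharp\{u\in H^d\mid\pi(u)=y\}
=\sum_\chi S(\chi)^d\chi(y).$$
Put $\varepsilon=k^{-1/(2d-2)}$ and write $R=1+R_1+R_2$, where $R_1$
collects the non-trivial characters with $|S(\chi)|\leqslant\varepsilon$
and $R_2$ the other non-trivial characters. The first relation of
\eqref{two}, Parseval's identity and Lemma \ref{moment} give
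$$\|MR_1\|^2\leqslant\sum_{|S(\chi)|\leqslant\varepsilon}|S(\chi)|^{2d}
\leqslant C\varepsilon^2.$$
As $d\geqslant2$, the second relation of \eqref{two} and Lemma
\ref{moment} give
$$\|MR_2\|\leqslant k^{-1/2}\sum_{|S(\chi)|>\varepsilon}|S(\chi)|^{d}
\leqslant k^{-1/2}\varepsilon^{2-d}\,C=C\varepsilon.$$
Hence $\E|MR-1|\leqslant\|MR-1\|\leqslant2C\varepsilon$.

Now let $R_0$ be defined like $R$, but counting only those $u$ which
have two equal coordinates. Since the $Y_i$ are uniform, $\E(MR_0)$ is
the proportion of such $u$ in $H^d$, which is at most
$\binom d2\frac4q\leqslant2d^2/q$. Outside $\Sigma$ we have $R=R_0$. So
whenever no $Y_i$ lies in $\Sigma$, the non-negative random variable
$|MR-1|+MR_0$ is at least $1$. Its expectation is at most
$2C\varepsilon+2d^2/q$, and Markov's inequality concludes the proof.
\end{proof}

Note that $\gamma(f)\in\Sigma$ forces $b_1/b_0\in H$, which is the
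regularity condition of \cite{AH}. It needs no separate study here: it
corresponds to three non-trivial characters with $S(\chi)=1$, and these
are estimated along with all the others.

\section{Main theorem}\label{final}

By the table in the introduction, the cases $m\equiv0,1,2,7\pmod8$ of
the following statement are exactly \cite[Theorem 7.1]{AH}.

\begin{theorem}\label{main}
Let $m\geqslant7$ be an integer with $m\not\equiv5,6\pmod8$, and let
$d=\lfloor(m-3)/4\rfloor$. Then
$$\lim_{n\to\infty}
\frac{\sharp\{f\in\F_{2^n}[x]\mid\deg f=m,\ \delta^2(f)=4d\}}
{\sharp\{f\in\F_{2^n}[x]\mid\deg f=m\}}=1.$$
\end{theorem}

\begin{proof}
Among the polynomials of degree $m$, a proportion at most $1/q$ lies
outside $\cP$, so it suffices to consider $f\in\cP$. By Proposition
\ref{expansion}, $D^2_{\alpha,\alpha'}f$ then has degree exactly $4d$
for all distinct $\alpha,\alpha'\in\F_q^*$, whence
$\delta^2(f)\leqslant4d$. As $D^2_{\alpha,\alpha'}f$ is constant on the
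four roots of $T$, we also have $\delta^2(f)\geqslant4$. This settles
the case $d=1$.

Suppose that $d\geqslant2$ and $q\geqslant d$. Let $\omega$ generate
$\F_q^*$ and put $k=\lfloor q/d\rfloor$. Choose $f$ uniformly in $\cP$
and set $Y_i=\gamma(f_{\omega^i})$ for $1\leqslant i\leqslant k$. If
$i\neq i'$ and $1\leqslant j\leqslant d-1$, then
$$0<|i-i'|\,j\leqslant(k-1)(d-1)<q-1,$$
so that $\omega^{ij}\neq\omega^{i'j}$. By Proposition \ref{uniform}, the
$Y_i$ satisfy the hypotheses of Proposition \ref{hitting}. Together with
Lemma \ref{criterion}, this shows that the proportion of $f\in\cP$ with
$\delta^2(f)<4d$ is at most
$$2C\,\lfloor q/d\rfloor^{-1/(2d-2)}+2d^2/q,$$
which tends to $0$ as $n\to\infty$.
\end{proof}

\end{document}
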